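\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rev}{\operatorname{rev}}

\title{$Z$-polynomials and posets of intervals via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Riccardi identified the $Z$-polynomial of an Eulerian poset with the toric $h$-polynomial of its poset of intervals. We deduce their theorem from the recursion defining toric polynomials by one short induction. The argument uses neither the Eulerian property nor the reversal symmetry of Kazhdan--Lusztig--Stanley functions. It therefore proves an identity valid for every bounded graded poset.
\end{abstract}

\maketitle

\section{Introduction}

Stanley's theory of kernels \cite{Sta92} places the Kazhdan--Lusztig polynomials of Coxeter groups and the toric $g$-polynomials of polytopes in a common setting. A kernel $\kappa$ on a poset determines a left and a right Kazhdan--Lusztig--Stanley (KLS) function, denoted $g$ and $f$. Proudfoot \cite{Pro18} combined these into the \emph{$Z$-function} $Z=g\kappa f$, and asked what it means for the face poset of a polytope. Ferroni and Riccardi gave an answer in terms of the poset $\widehat P$ of closed intervals of $P$, including the empty one, ordered by reverse inclusion.

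\begin{theorem}[{\cite[Theorems~1.2 and~3.4]{FR}}]\label{thm:main}
If $P$ is Eulerian, then its $Z$-polynomial for the kernel $\varepsilon_{st}=(x-1)^{\rho(t)-\rho(s)}$ is the toric $h$-polynomial of $\widehat P$. More generally, $Z_{uv}=\widehat h_{[u,v],\varnothing}$ for all $u\le v$, where $\widehat h$ is the toric $h$-function of $\widehat P$.
\end{theorem}

For later related work, see \cite{Stap,FFP}. The only earlier proof known to us is the original one, which runs as follows. After computing the ranks in $\widehat P$, one uses a theorem of Lindstr\"om \cite{Lin} to see that $\widehat P$ is Eulerian. It then carries a kernel, and hence a KLS function. This function is identified on nonempty intervals by checking a functional equation under reversal of polynomials and invoking the uniqueness theorem for KLS functions. A second use of the functional equation converts $Z$ into $\widehat h$.

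The purpose of this note is to show that the Eulerian and KLS machinery can be dropped. Toric polynomials are defined by discarding the terms of degree at least half the rank. All that is needed is that a product of two retained parts is again retained, and a product of two discarded parts is again discarded. Since this has nothing to do with being Eulerian, we obtain a stronger statement.

\begin{theorem}\label{thm:graded}
Let $P$ be any finite bounded graded poset. Let $g_{st}$ and $f_{st}$ be the toric $g$-polynomials of the interval $[s,t]$ and of its dual. Then
\[
\widehat h_{[u,v],\varnothing}=(g\varepsilon f)_{uv}\qquad\text{for all }u\le v.
\]
\end{theorem}

Ferroni and Riccardi point out that Theorem~\ref{thm:main} fails for general graded posets when $Z$ is extended as $g^{\rev}f$ \cite[Section~5.3]{FR}. Theorem~\ref{thm:graded} shows that it survives when $Z$ is extended as $g\varepsilon f$.

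Let us say what is borrowed. Our induction passes through the same product formula as \cite[Theorem~3.3]{FR}, and ends with the same sum over intervals. That formula is an instance of the multiplicativity of the toric $g$-polynomial, which goes back to Kalai \cite{Kal} for polytopes and appears for all graded posets in work of Billera, Hsiao and van Willigenburg \cite[Section~4]{BHW}. The inductive step is in essence the standard truncation argument for multiplicativity, and we claim no novelty for it. Our contribution is the observation that this elementary step suffices for the whole theorem, together with the resulting extension. None of the results just cited is assumed below.

Section~\ref{sec:prelim} recalls the definitions, Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:final} has two remarks on the Eulerian hypothesis.

\section{Preliminaries}\label{sec:prelim}

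\subsection{Incidence algebras and toric polynomials}

Let $P$ be a finite bounded graded poset with rank function $\rho$, and put $\rho_{st}=\rho(t)-\rho(s)$. Elements of the incidence algebra are families of polynomials $p_{st}\in\mathbb Z[x]$ indexed by pairs $s\le t$, with product $(pq)_{st}=\sum_{s\le w\le t}p_{sw}q_{wt}$. Set $\varepsilon_{st}=(x-1)^{\rho_{st}}$.

The \emph{toric $g$- and $h$-functions} are defined by Stanley's recursion \cite{Sta87}, which makes sense for any graded poset \cite{BE}. One sets $g_{ss}=1$ and, for $s<t$,
\begin{equation}\label{eq:def}
h_{st}=\sum_{s\le w<t}g_{sw}\,(x-1)^{\rho_{wt}-1},
\qquad
g_{st}=\bigl[(1-x)h_{st}\bigr]_{<\rho_{st}/2},
\end{equation}
where $[\,\cdot\,]_{<m}$ keeps the terms of degree less than $m$. We write $f_{st}$ for the toric $g$-polynomial of the dual of $[s,t]$. The polynomial of $P$ attached to any of these functions is its value on $[\widehat0,\widehat1]$.

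For $s<t$ we have $(g\varepsilon)_{st}=g_{st}-(1-x)h_{st}$. Up to sign, this is the part discarded in \eqref{eq:def}. Applying this to $P$ and to its dual, we get, for $s<t$:
\begin{equation}\label{eq:split}
\begin{aligned}
&g_{st}\text{ and }f_{st}&&\text{have only terms of degree}<\rho_{st}/2,\\
&(g\varepsilon)_{st}\text{ and }(\varepsilon f)_{st}&&\text{have only terms of degree}\ge\rho_{st}/2.
\end{aligned}
\end{equation}
For $s=t$, all four polynomials equal $1$.

\subsection{Eulerian posets}\label{sec:eulerian}

We check that these definitions agree with those of \cite{Pro18,FR}. The poset $P$ is \emph{Eulerian} if $\sum_{s\le w\le t}(-1)^{\rho_{sw}}=0$ for all $s<t$. Write $p^{\rev}_{st}(x)=x^{\rho_{st}}p_{st}(x^{-1})$. On an Eulerian poset, \cite{FR} takes $g$ to be the left KLS function of $\varepsilon$, meaning that
\[
g_{ss}=1,\qquad \deg g_{st}<\rho_{st}/2\ \text{ for }s<t,\qquad g^{\rev}=g\varepsilon,
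\]
and defines $h_{st}$ by $(1-x)h_{st}=g_{st}-g^{\rev}_{st}$. Substituting $g^{\rev}=g\varepsilon$ gives the first formula in \eqref{eq:def}. The second holds because $g^{\rev}_{st}$ has no terms of degree below $\rho_{st}/2$. So these $g$ and $h$ are the ones above, and dually the right KLS function is $f$. The $Z$-function is $Z=g^{\rev}f=g\varepsilon f$.

\section{The poset of intervals}\label{sec:proof}

Give $[s,t]$ the length $\rho_{st}$ and $\varnothing$ the length $-1$. If $[a,b]\supsetneq[s,t]$, then one endpoint of $[a,b]$ can be moved inwards by one rank so that the result still contains $[s,t]$. Also, every nonempty interval contains a singleton. Hence length drops by exactly one along each cover relation of $\widehat P$. So $\widehat P$ is graded, and its rank differences are differences of lengths. We denote its toric functions by $\widehat g$ and $\widehat h$.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
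Fix $I=[u,v]$. For $u\le s\le t\le v$, we show that $\widehat g_{I,[s,t]}=g_{us}f_{tv}$, by induction on the rank difference $n=\rho_{us}+\rho_{tv}$. If $n=0$, both sides are $1$.

Let $n>0$. The elements of $\widehat P$ from $I$ to $[s,t]$ are the intervals $[a,b]$ with $a\in[u,s]$ and $b\in[t,v]$ chosen independently. By \eqref{eq:def} and the inductive hypothesis,
\begin{align*}
(1-x)\,\widehat h_{I,[s,t]}
&=-\sum_{(a,b)\ne(s,t)}g_{ua}\,(x-1)^{\rho_{as}+\rho_{tb}}\,f_{bv}\\
&=g_{us}f_{tv}-(g\varepsilon)_{us}(\varepsilon f)_{tv}.
\end{align*}
Since $u<s$ or $t<v$, it follows from \eqref{eq:split} that the first product has only terms of degree $<n/2$, and that the second has only terms of degree $\ge n/2$. The truncation defining $\widehat g_{I,[s,t]}$ therefore leaves exactly $g_{us}f_{tv}$, which completes the induction.

Now the definition \eqref{eq:def} of $\widehat h_{I,\varnothing}$ reads
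\[
\widehat h_{I,\varnothing}=\sum_{u\le s\le t\le v}g_{us}\,(x-1)^{\rho_{st}}\,f_{tv}=(g\varepsilon f)_{uv}.\qedhere
\]
\end{proof}

When $P$ is Eulerian, the right-hand side is $Z_{uv}$. This proves Theorem~\ref{thm:main}, whose first assertion is the case $[u,v]=[\widehat0,\widehat1]$.

\section{Final remarks}\label{sec:final}

\subsection{Lindstr\"om's theorem}

The proof never used that $\widehat P$ is Eulerian when $P$ is. This fact matters only if one wants to phrase the definition of $\widehat h$ in the language of Section~\ref{sec:eulerian}, as \cite{FR} does. For completeness, here is a verification.

For $[u,v]\supsetneq[s,t]\neq\varnothing$, the alternating sum over the corresponding interval of $\widehat P$ is, up to sign, the product of the alternating sums over $[u,s]$ and $[t,v]$. At least one factor vanishes. From $[u,v]$ to $\varnothing$, the alternating sum is, up to sign,
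\[
-1+\sum_{u\le s\le v}\ \sum_{s\le t\le v}(-1)^{\rho_{st}}=-1+1=0,
\]
because the inner sum vanishes unless $s=v$.

\subsection{Non-Eulerian posets}

The expressions $g\varepsilon f$ and $g^{\rev}f$ coincide on Eulerian posets, but they already differ on the smallest non-Eulerian one. This is why Theorem~\ref{thm:graded} is consistent with the failure reported in \cite[Section~5.3]{FR}.

\begin{example}
Let $P$ be the chain $\widehat0<a<\widehat1$. By \eqref{eq:def}, both $g$ and $f$ equal $1$ on intervals of length at most one, and $0$ on $P$ itself. Thus
\[
(g\varepsilon f)_{\widehat0\widehat1}=(x-1)^2+2(x-1)+1=x^2,
\qquad
(g^{\rev}f)_{\widehat0\widehat1}=x.
\]
The poset $\widehat P$ has rank three, with two atoms and three coatoms. The lower intervals of the coatoms are a chain, a diamond and a chain, whose toric $g$-polynomials are $0$, $1$ and $0$. So the toric $h$-polynomial of $\widehat P$ is $(x-1)^2+2(x-1)+1=x^2$, in agreement with Theorem~\ref{thm:graded}.
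\end{example}

\end{document}
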